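\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Infinite speed of propagation by plane waves]{Infinite speed of propagation by comparison with plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gassiat's lower bound for $du=(|\partial_xu|-|\partial_yu|)\,d\xi$, which shows that the speed of propagation is infinite when $\xi$ has unbounded variation. The differential game of the original proof is replaced by comparison with plane waves.
\end{abstract}

\maketitle

\section{Introduction}

Let $H:\R^N\to\R$ be $C$-Lipschitz and let $\xi$ be a $C^1$ path. For a viscosity solution of
\begin{equation}\label{eq:HJ}
\partial_t u=H(Du)\,\dot\xi(t)\qquad\text{on }(0,T)\times\R^N,
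\end{equation}
the value $u(T,0)$ is determined by the initial datum in the ball of radius $C\int_0^T|\dot\xi|$ around the origin. When $H$ is a difference of convex functions, Lions and Souganidis \cite{LS98} define solutions for every continuous $\xi$, as limits of the solutions driven by smooth approximations of the path (see also \cite{S19}). The above radius may blow up in this limit, and one can ask whether some finite radius still works.

Gassiat \cite{G17} showed that the answer is negative for $H(p,q)=|p|-|q|$ and any path of unbounded variation, such as a typical Brownian path. Convex Hamiltonians behave differently: for them Gassiat, Gess, Lions and Souganidis \cite{GGLS20} obtain a radius which is almost surely finite in the Brownian case.

The proof in \cite{G17}, which is the only earlier one we know of, reverses time and uses the theorem of Evans and Souganidis \cite{ES84} to write the solution as the value of a differential game. It then builds a nonanticipating strategy, which switches at a hitting time depending on a parameter $\varepsilon$, and estimates the trajectories produced by a nearly optimal reply.

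In this note we obtain the same estimate directly from the equation, by comparing the solution with explicit classical solutions. No representation formula, strategy or trajectory is needed. The example and the estimate are Gassiat's, and so is the idea of an induction along a partition, in which each step gains an increment of $\xi$ and loses the gap between the two coordinates. The solutions we compare with come from the invariance of geometric equations under nondecreasing changes of the unknown, a standard fact of the level-set method (see \cite{S19}).

\section{Main result and proof}

Let $T>0$, and let $\mathcal P$ be the collection of all finite sequences $0=t_0\le\dots\le t_n=T$. The total variation $V_{0,T}(\xi)$ is the supremum over $\mathcal P$ of $\sum_{j<n}|\xi(t_{j+1})-\xi(t_j)|$. We write $\wedge$ for minimum and $\vee$ for maximum. Data and solutions are continuous, and for $\xi\notin C^1$ the solution is that of \cite{LS98}, namely the limit of the solutions driven by $C^1$ paths converging uniformly to $\xi$.

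\begin{theorem}[Gassiat \cite{G17}]\label{thm:main}
Let $\xi\in C([0,T])$, and let $\Theta:\R^2\to[0,\infty)$ satisfy $\Theta\ge1$ on $\{x\wedge y\ge R\}$. The solution of
\begin{equation}\label{eq:pde}
\partial_tu=\big(|\partial_xu|-|\partial_yu|\big)\,\dot\xi(t)\qquad\text{on }(0,T)\times\R^2
\end{equation}
starting from $u(0,x,y)=|x-y|+\Theta(x,y)$ satisfies
\begin{equation}\label{eq:main}
u(T,0,0)\ \ge\ 1\wedge\Bigg(\sup_{(t_0,\dots,t_n)\in\mathcal P}\frac{\sum_{j=0}^{n-1}|\xi(t_{j+1})-\xi(t_j)|-R}{n}\Bigg)_+ .
\end{equation}
In particular, $V_{0,T}(\xi)>R$ implies $u(T,0,0)>0$.
\end{theorem}

For $R>0$ one can choose $\Theta$ to vanish on the ball of radius $R$ around the origin. On that ball $u$ agrees initially with the time-independent solution $|x-y|$, and yet the two differ at $(T,0,0)$ if $V_{0,T}(\xi)>R$. So no finite radius works when $V_{0,T}(\xi)=\infty$.

The idea of the proof is that nondecreasing functions of $x$ and nondecreasing functions of $y$ are translated by \eqref{eq:pde} in opposite directions. Over any time interval, one of the two therefore advances by the absolute value of the increment of $\xi$. The inequality $u\ge|x-y|$ lets us put both of them under $u$ again at the start of the next interval.

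Our only tool is the comparison principle, in the elementary case where one of the two solutions is classical (for more general statements see \cite{CL83,BC18}): \emph{if $\xi\in C^1$, and $w\in C^1([s,T]\times\R^2)$ solves \eqref{eq:pde} with $w\le u$ at time $s$, then $w\le u$ on $[s,T]\times\R^2$.}\footnote{No growth condition is needed. For completeness, here is the standard argument. For $\eta>0$ and large $\rho$, let $\psi=\rho-2\|\dot\xi\|_\infty t-\sqrt{1+x^2+y^2}$ and $\varphi=w-\eta/\psi-\eta/(T-t)$. On the bounded set $\{s\le t<T,\ \psi>0\}$ we have $\partial_t\varphi<(|\partial_x\varphi|-|\partial_y\varphi|)\dot\xi$, and $u-\varphi$ attains its minimum. By the definition of a viscosity supersolution, it can only do so at $t=s$, where it is positive. Let $\eta\to0$, then $\rho\to\infty$, and use continuity at $t=T$.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $(t_0,\dots,t_n)\in\mathcal P$, and set $h_k=\xi(t_{k+1})-\xi(t_k)$ and $R_k=R-\sum_{j<k}|h_j|$. We have to show that $u(T,0,0)\ge1\wedge(-R_n/n)_+$. This inequality passes to uniform limits of paths, so we may assume that $\xi\in C^1$.

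Let $g:\R\to\R$ be continuous and nondecreasing, $a,b\in\R$ and $s\le t$. If $u(s,x,y)\ge g(ax+by)$ on $\R^2$, then
\begin{equation}\label{eq:wave}
u(t,x,y)\ \ge\ g\Big(ax+by+(|a|-|b|)\big(\xi(t)-\xi(s)\big)\Big)\qquad\text{on }\R^2 .
\end{equation}
For $g\in C^1$ this is the comparison principle, since $g'\ge0$ makes the right-hand side a classical solution of \eqref{eq:pde}. For general $g$, apply this case to $\frac1\delta\int_{r-\delta}^{r}g\le g(r)$ and let $\delta\downarrow0$. Taking $s=0$, $g(r)=r$ and $(a,b)=\pm(1,-1)$ gives
\begin{equation}\label{eq:gap}
u(t,x,y)\ge|x-y|\qquad\text{on }[0,T]\times\R^2 .
\end{equation}

We claim that, for $k=0,\dots,n$,
\begin{equation}\label{eq:ind}
x\wedge y\ \le\ R_k+k\,u(t_k,x,y)\qquad\text{wherever }u(t_k,x,y)<1 .
\end{equation}
For $k=0$ this follows from the assumption on $\Theta$. Suppose that it holds for some $k<n$. Adding $|x-y|\le u(t_k,x,y)$ to it, we get $x\vee y\le R_k+(k+1)\,u(t_k,x,y)$ wherever $u(t_k,x,y)<1$. Hence, on all of $\R^2$,
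\[
u(t_k,x,y)\ \ge\ g(x)\vee g(y),\qquad\text{where }\ g(r)=1\wedge\frac{r-R_k}{k+1}.
\]
By \eqref{eq:wave} with $(a,b)=(1,0)$ and with $(a,b)=(0,1)$,
\[
u(t_{k+1},x,y)\ \ge\ g(x+h_k)\vee g(y-h_k)\ \ge\ g\big((x\wedge y)+|h_k|\big)
\ =\ 1\wedge\frac{(x\wedge y)-R_{k+1}}{k+1},
\]
which is \eqref{eq:ind} for $k+1$.

For $k=n$ and $x=y=0$, the claim says that $u(T,0,0)\ge1\wedge(-R_n/n)$. Since $u(T,0,0)\ge0$ by \eqref{eq:gap}, the proof is complete.
\end{proof}

\end{document}
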